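\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\sing{sing\,supp}
\newcommand{\I}{\mathds{1}}
\newcommand{\R}{\mathds{R}}
\newcommand{\N}{\mathds{N}}
\newcommand{\C}{\mathds{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\textbf{#1\textsuperscript{o}}\;\;}

\begin{document}

\title[Weyl's lemma for L\'evy operators]{Weyl's lemma for L\'evy operators, and interior smoothing for convolution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

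\begin{abstract}
We give necessary and sufficient conditions for the generator $L=-\psi(D)$ of an arbitrary L\'evy process to satisfy Weyl's lemma, and for bounded local solutions of $\partial_tu=Lu$ to be smooth in space. The second property is governed by a complex version of the Hartman--Wintner condition. If $|\psi|$ grows at least like a power, then Weyl's lemma holds if, and only if, the L\'evy measure is smooth away from the origin, with integrable derivatives. Both implications of this equivalence fail for every sub-polynomial rate of growth.
\end{abstract}

\maketitle

Weyl's lemma states that a weak solution of $\Delta u=0$ in an open set is smooth in this set. The Laplacian is the simplest \emph{L\'evy operator}, i.e.\ generator $L=-\psi(D)$ of a convolution semigroup of probability measures $(\mu_t)_{t\geq0}$ on $\R^n$. We call $u\in L_\infty(\R^n)$ \emph{harmonic} in an open set $U$ if $Lu=0$ in $\mathcal D'(U)$, and we say that $L$ \emph{satisfies Weyl's lemma} if
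\begin{equation*}
    u\text{ is harmonic in }U\implies u\in C^\infty(U)
\end{equation*}
for every open set $U$. In this article, we determine the L\'evy operators which satisfy Weyl's lemma, and we solve the corresponding problem for the equation $\partial_tu=Lu$.

Global smoothing is well understood: the measures $\mu_t$, $t>0$, have smooth densities with integrable derivatives exactly if the Hartman--Wintner condition
\begin{equation}\label{hw}
    \lim_{|\xi|\to\infty}\frac{\re\psi(\xi)}{\log|\xi|}=\infty
\end{equation}
holds, cf.\ \cite{hw,knop}. The local problem is different, since the jumps may carry singularities into $U$. Smoothness of harmonic functions has been shown by Picard \& Savona \cite{picard} under a power-type non-degeneracy condition on the small jumps, by Grzywny \& Kwa\'snicki \cite{gk} for isotropic unimodal processes, and by Feulefack \& Jarohs \cite{fj} for a class of operators of small order. Without smoothness of the L\'evy measure $\nu$ there are estimates of finite order, and counterexamples to higher regularity, see \cite{kuehn,ros}. For convolution operators with compactly supported kernels, hypoellipticity was characterized by Ehrenpreis \cite{ehren} and H\"ormander \cite{hor61}, and we use several of their techniques. To our knowledge, no necessary and sufficient conditions have been given for general L\'evy operators.

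Section~\ref{weyl} contains a criterion which is valid for every L\'evy operator, and a simpler one, in terms of complex zeros, for operators whose L\'evy measure is smooth near infinity. In Section~\ref{cal} we show that interior smoothing for $\partial_tu=Lu$ is equivalent to the smoothness of $\nu$ together with \eqref{hw} in logarithmic neighbourhoods of $\R^n$ in $\C^n$. It is natural to ask whether the smoothness of $\nu$ alone decides the matter once $\psi$ grows fast enough. This is true if $\psi$ grows like some power, with no symmetry, scaling or sector condition (Section~\ref{poly}). For every sub-polynomial rate, smoothness of $\nu$ is neither sufficient nor necessary for Weyl's lemma (Section~\ref{slow}). In particular, a L\'evy process with smooth jump density and smooth transition densities may have harmonic functions which are not differentiable.

\section{L\'evy operators and function spaces}\label{pre}

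We write $\hat f(\xi)=\int e^{-iy\cdot\xi}f(y)\,dy$, and $m(D)$ is the Fourier multiplier operator with symbol $m$. Fix a radial $\chi\in C_c^\infty(B(0,1))$ with $\I_{B(0,1/2)}\leq\chi\leq1$, and set $\chi_r:=\chi(\bullet/r)$. With $\phi_0:=\chi_2$ and $\phi_k:=\phi_0(2^{-k}\bullet)-\phi_0(2^{-k+1}\bullet)$, the Besov space $B_{p,\infty}^s$ has the norm
\begin{equation*}
    \|f\mid B_{p,\infty}^s\|:=\sup_{k\geq0}2^{ks}\|\phi_k(D)f\mid L_p\|.
\end{equation*}
These spaces are invariant under multiplication by $C_b^\infty$-functions and under convolution with finite measures. Finite measures belong to $B_{1,\infty}^0$, and $L_\infty\subseteq B_{\infty,\infty}^0$. The space $W_1^\infty$ of smooth functions all of whose derivatives are integrable equals $\bigcap_sB_{1,\infty}^s$. We will need the convolution inequality
\begin{equation}\label{conv}
    \|f*g\mid B_{\infty,\infty}^{s+s'}\|\leq C\|f\mid B_{\infty,\infty}^s\|\cdot\|g\mid B_{1,\infty}^{s'}\|,\quad s,s'\in\R,
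\end{equation}
see Burenkov \cite{bur} and K\"uhn \& Schilling \cite[Theorem 2.2]{ks}. For $s\in(0,1)\cup\N$, we denote by $C^s(U)$ the usual space of H\"older continuous, resp.\ $s$ times continuously differentiable, functions with finite norm.

Let $(X_t)_{t\geq0}$ be a L\'evy process with laws $\mu_t$. Then $\hat\mu_t=e^{-t\psi}$, where
\begin{equation*}
    \psi(\xi)=ib\cdot\xi+\frac12\xi\cdot Q\xi+\int_{y\neq0}\left(1-e^{-iy\cdot\xi}-iy\cdot\xi\,\I_{(0,1)}(|y|)\right)\nu(dy),
\end{equation*}
and $L=-\psi(D)$ generates the semigroup $f\mapsto\mu_t*f$. We assume throughout that $\psi\not\equiv0$. Recall that $\re\psi\geq0$ and that $\sqrt{|\psi|}$ is even and subadditive, cf.\ \cite[Section 3.6]{jacob}. For $r>0$ set
\begin{equation*}
    \nu_r:=(1-\chi_r)\nu,\qquad\lambda_r:=\nu_r(\R^n),\qquad h_r:=\psi+\hat\nu_r.
\end{equation*}
Then $h_r-\lambda_r$ is a characteristic exponent with L\'evy measure $\chi_r\nu$. Hence $h_r$ extends to an entire function with
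\begin{equation}\label{pw}
    |h_r(\zeta)|\leq C_r(1+|\zeta|)^2e^{r|\im\zeta|},\quad\zeta\in\C^n.
\end{equation}
It is the Fourier transform of a distribution which is supported in $\overline{B(0,r)}$ and equals $-\chi_r\nu$ away from the origin. For $u\in L_\infty$ the distribution
\begin{equation}\label{split}
    Lu=-h_r(D)u+\nu_r*u
\end{equation}
does not depend on $r$. Since the transpose of $L$ maps $W_1^\infty$ into itself, the identities between Fourier multipliers used below carry over to $u\in L_\infty$ by duality. We say that $\nu$ is \emph{smooth} if $\nu_r\in W_1^\infty$ for all $r>0$; it is enough to check this for small $r$.

Complex vectors are written as $\zeta=\xi+i\eta$, and
\begin{equation*}
    \Gamma_A:=\{\zeta\in\C^n;\:|\xi|\geq2,\ |\eta|\leq A\log|\xi|\},\quad A\geq1.
\end{equation*}
Integration by parts shows that the Fourier transform of a $C_c^\infty$-function is $O(|\xi|^{-N})$ on $\Gamma_A$ for all $A$ and $N$.

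We begin with a local inverse of $L$.

\begin{lemma}\label{green}
    There are a finite measure $G$ and a probability measure $H$ on $\{|y|\geq2\}$ such that $\psi\hat G=1-\hat H$. If $f\in L_\infty$ vanishes outside $B(0,1)$, then $L(G*f)=-f$ in $B(0,1)$.
\end{lemma}

\begin{proof}
    As $\psi\not\equiv0$, the exit time $\tau$ from $B(0,2)$ has finite mean. Let $G(dy):=\mathds E\int_0^\tau\I_{\{X_t\in dy\}}\,dt$ and let $H$ be the law of $X_\tau$. Dynkin's formula for $y\mapsto e^{-iy\cdot\xi}$ gives $\hat H-1=-\psi\hat G$. Thus $L(G*f)=H*f-f$, and $H*f=0$ in $B(0,1)$.
\end{proof}

\begin{lemma}\label{apriori}
    Let $s\in(0,1)\cup\N$ and $r\in(0,1]$. Assume that every function which is harmonic in $B(0,r/2)$ belongs to $C^s(B(0,r/4))$. Then
    \begin{equation}\label{ap}
        \|u\mid C^s(B(0,r/4))\|\leq C\left(\|u\mid L_\infty\|+\|Lu\mid C^s(B(0,r))\|\right)
    \end{equation}
    whenever the right-hand side is finite. Suppose, in addition, that $r=1$ and $\psi=h-\hat\sigma$, where $\sigma\in W_1^\infty$ and $h$ is the Fourier transform of a compactly supported distribution. Then there is $R>0$, depending only on $h$, such that
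    \begin{equation}\label{exp}
        |\xi|^s\leq Ce^{R|\eta|}\left(1+|h(\zeta)|\,|\zeta|^s\right),\quad\zeta\in\C^n,\ |\xi|\geq16.
    \end{equation}
\end{lemma}

\begin{proof}
    The functions which are harmonic in $B(0,r/2)$ form a closed subspace of $L_\infty$. By the closed graph theorem, the restriction map from this subspace to $C^s(B(0,r/4))$ is bounded. For general $u$, we apply this to $u+G*(\chi_rLu)$, which is harmonic in $B(0,r/2)$, and obtain \eqref{ap}.

    For \eqref{exp}, take $u(x)=\chi_R(x)e^{ix\cdot\zeta}$ with $R$ so large that $Lu=-h(\zeta)u+\sigma*u$ in $B(0,1)$. The right-hand side of \eqref{ap} is then bounded by that of \eqref{exp}. The left-hand side is at least $c|\xi|^s$: for $s\in\N$ differentiate at $0$, and for $s<1$ note that $u(0)=1$ while $u(\pi\xi/|\xi|^2)<0$.
\end{proof}

The next lemma recovers the regularity of $\nu$ from the action of $L$.

\begin{lemma}\label{dual}
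    Let $s,r>0$. If $\chi_{r/2}Lg\in B_{\infty,\infty}^s$ for every $g\in L_\infty$ which vanishes in $B(0,r)$, then $\nu_{4r}\in B_{1,\infty}^s$.
\end{lemma}

\begin{proof}
    Put $f:=\nu_{r/4}*g$, so that $\chi_{r/2}Lg=\chi_{r/2}f$ by \eqref{split}. The closed graph theorem gives $\|\chi_{r/2}f\mid B_{\infty,\infty}^s\|\leq C\|g\mid L_\infty\|$. The bounded function $(1-\chi_{r/2})f$ vanishes near $0$, and its contribution to $\partial^\alpha\phi_k(D)f(0)$ is at most $C_N2^{-Nk}\|g\mid L_\infty\|$ for every $N$. Therefore,
    \begin{equation*}
        |\partial^\alpha\phi_k(D)f(0)|\leq C_\alpha2^{k(|\alpha|-s)}\|g\mid L_\infty\|,\quad\text{i.e.}\quad\int_{|y|\geq r}|\partial^\alpha\phi_k(D)\nu_{r/4}(y)|\,dy\leq C_\alpha2^{k(|\alpha|-s)}.
    \end{equation*}
    We have $\nu_{4r}=\sum_kf_k$ with $f_k:=(1-\chi_{4r})\phi_k(D)\nu_{r/4}$, and $\|\partial^\alpha f_k\mid L_1\|\leq C_\alpha2^{k(|\alpha|-s)}$. For an integer $N>s$ this yields $\|\phi_j(D)f_k\mid L_1\|\leq C2^{-ks}\min\{1,2^{N(k-j)}\}$. Summing over $k$ finishes the proof.
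\end{proof}

The following lemma is classical, cf.\ \cite{ehren} and \cite[Sections 7.3, 16.6]{hor}. We include the proof because we need uniform bounds.

\begin{lemma}\label{contour}
    \textup{(i)} Let $E$ be a tempered distribution whose Fourier transform is a function $m$ with $|m(\xi)|\leq c(1+|\xi|)^M$. Assume that for every $A$ there is $C_A\geq2$ such that the restriction of $m$ to $\{|\xi|\geq C_A\}$ extends holomorphically to $\Gamma_A\cap\{|\xi|\geq C_A\}$, with $|m(\zeta)|\leq|\xi|^M$. Then $E$ is smooth away from $0$, and $\sup_{|x|\geq\eps}|\partial^\alpha E(x)|$ is bounded in terms of $\alpha$, $\eps$, $n$, $c$, $M$ and $(C_A)_A$.

    \textup{(ii)} Let $h$ be the Fourier transform of a compactly supported distribution. Assume that there is $M$ such that, for every $A$, we have $|\xi|^{-M}\leq|h(\zeta)|\leq|\xi|^M$ for $\zeta\in\Gamma_A$ with $|\xi|$ large. Then $\sing h(D)u=\sing u$ for every distribution $u$.
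\end{lemma}

\begin{proof}
    (i) By symmetry, it is enough to consider a half-space $\{x_1>\eps\}$. Set $\vartheta(\xi):=A(1-\chi_{2C_A}(\xi))\log|\xi|$ and $\zeta:=\xi+i\vartheta(\xi)e_1$. We pair $E$ with a test function supported in the half-space and apply Cauchy's theorem in the first variable; this is justified by the decay of the Fourier transform of the test function on $\Gamma_A$. We get
    \begin{equation*}
        E(x)=(2\pi)^{-n}\int_{\R^n}m(\zeta)e^{ix\cdot\zeta}\left(1+i\partial_1\vartheta(\xi)\right)d\xi,\quad x_1>\eps.
    \end{equation*}
    Since $|e^{ix\cdot\zeta}|\leq e^{-\eps\vartheta(\xi)}$, the integral and its derivatives of order $|\alpha|$ converge absolutely if $A\eps>M+|\alpha|+n$.

    (ii) By (i), the kernel of $h(D)$ is smooth away from $0$, which gives one inclusion. The same holds for the distribution $E$ with $\hat E=\I_{\{|\xi|\geq C\}}/h$, $C$ large. Thus $h(D)(\chi E)-\delta_0\in C_c^\infty$, so $u-(\chi E)*h(D)u$ is smooth, and the other inclusion follows.
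\end{proof}

\section{Weyl's lemma for L\'evy operators}\label{weyl}

Smoothness of $\nu$ means that the kernel of $\psi(D)$ is in $W_1^\infty$ away from the origin. Our first result says that Weyl's lemma is the same condition for the high-frequency part of $1/\psi$.

\begin{theorem}\label{general}
    The following statements are equivalent.
    \begin{enumerate}
        \item $L$ satisfies Weyl's lemma.
        \item $\sing u\subseteq\sing Lu$ for all $u\in L_\infty$.
        \item There is $K\in\N$ such that $\inf_{|\xi|\geq2^K}|\psi(\xi)|>0$ and the distribution $E$ with $\hat E=(1-\phi_0(2^{-K}\bullet))/\psi$ satisfies $(1-\chi_r)E\in W_1^\infty$ for all $r>0$.
    \end{enumerate}
\end{theorem}

\begin{proof}
    \step1 Assume (iii). The distribution $F:=\chi E$ has compact support and is smooth away from $0$. Moreover, $\psi\hat F=1-\hat\sigma$ with $\sigma\in W_1^\infty$, because $L$ maps $W_1^\infty$ into itself. Thus $u=\sigma*u-F*Lu$ for $u\in L_\infty$, which gives (ii). Clearly, (ii) implies (i).

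    \step2 Assume (i). From \eqref{ap} with $s=r=1$ and $u(x)=e^{ix\cdot\xi}$ we see that $\liminf_{|\xi|\to\infty}|\psi(\xi)|>0$. For large $k$ define $E_k$ by $\hat E_k=\phi_k/\psi$. If $g\in C_c^\infty$, then $u:=E_k*g$ is in $C_b^\infty$ and $Lu=-\phi_k(D)g$. Bernstein's inequalities and \eqref{ap}, applied to all translates of $u$, show that
    \begin{equation*}
        c2^k\|u\mid L_\infty\|\leq\|\nabla u\mid L_\infty\|\leq C\left(\|u\mid L_\infty\|+2^k\|g\mid L_\infty\|\right).
    \end{equation*}
    Hence there is $K$ such that $\|E_k\mid L_1\|\leq C$ for $k>K$. It follows that $\|E_k*g\mid L_\infty\|\leq C2^{-k}\|\nabla g\mid L_\infty\|$, and so $E=\sum_{k>K}E_k$ satisfies $\|E*g\mid L_\infty\|\leq C\|g\mid C^1(\R^n)\|$.

    \step3 Let $r\leq1$. If $g\in C_c^\infty$ vanishes in $B(0,r)$, then $L(E*g)=\phi_0(2^{-K}D)g$ in this ball, and \eqref{ap} gives $|\partial^\alpha E*g(0)|\leq C_\alpha\|g\mid C^1(\R^n)\|$ for all $\alpha$. By the Leibniz rule, $T:=(1-\chi_{4r})E$ satisfies $|\langle\partial^\alpha T,g\rangle|\leq C_\alpha\|g\mid C^1(\R^n)\|$ for all test functions $g$. Consequently, $\|\phi_k(D)\partial^\alpha T\mid L_1\|\leq C_\alpha2^k$ for all $k$ and $\alpha$, and this implies $T\in W_1^\infty$.
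\end{proof}

If $\nu$ is smooth near infinity, in particular if the jumps are bounded, then the criterion depends only on the zeros of the truncated exponent.

\begin{theorem}\label{zeros}
    The following statements are equivalent.
    \begin{enumerate}
        \item $\sing Lu=\sing u$ for all $u\in L_\infty$.
        \item $L$ satisfies Weyl's lemma, and $\nu_r\in W_1^\infty$ for some $r>0$.
        \item There is $r>0$ such that $\nu_r\in W_1^\infty$ and, for every $A$, the zeros of $h_r$ in $\Gamma_A$ form a bounded set.
    \end{enumerate}
    If they hold, then $\nu$ is smooth.
\end{theorem}

For a general convolution operator with compactly supported kernel, the condition on the zeros has to be complemented by a lower bound for the symbol and by an assumption on the singular support of the kernel, cf.\ \cite{ehren,hor61}; a translation, for instance, has no zeros but moves singularities. The next lemma shows that both assumptions are automatic for L\'evy operators. The rescaling in its proof is that of \cite[Section 16.3]{hor}.

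\begin{lemma}\label{auto}
    Let $r>0$ and assume that the zeros of $h_r$ in each $\Gamma_A$ form a bounded set. Then, for every $A$, we have $|\xi|^{-1}\leq|h_r(\zeta)|\leq|\xi|^3$ for $\zeta\in\Gamma_A$ with $|\xi|$ large.
\end{lemma}

\begin{proof}
    There are $\xi_0\in\R^n$ and $c>0$ such that
    \begin{equation*}
        \max\{|h_r(\xi)|,|h_r(\xi+\xi_0)|\}\geq c,\quad\xi\in\R^n.
    \end{equation*}
    Indeed, if $\lambda_r>0$, this follows from $\re h_r\geq\lambda_r$. Otherwise $h_r=\psi$; we pick $\xi_0$ with $\psi(\xi_0)\neq0$ and use the subadditivity of $\sqrt{|\psi|}$.

    Suppose that the assertion fails along a sequence $\zeta_j\in\Gamma_A$ with $\ell_j:=\log|\xi_j|\to\infty$. Choose $\xi_j'\in\{\xi_j,\xi_j+\xi_0\}$ with $|h_r(\xi_j')|\geq c$. By assumption, the functions
    \begin{equation*}
        g_j(z):=\ell_j^{-1}\log h_r(\xi_j'+\ell_jz),
    \end{equation*}
    with the principal value at $z=0$, are holomorphic on balls which exhaust $\C^n$. By \eqref{pw}, $\re g_j(z)\leq2+r|\im z|+o(1)$ locally uniformly. Moreover, $\liminf_j\re g_j(0)\geq0$. Since $\re h_r\geq0$ on $\R^n$, we have $|\im g_j|\leq\pi/(2\ell_j)$ at real points. By the Borel--Carath\'eodory inequality and Montel's theorem, a subsequence converges locally uniformly to an entire function $g$ with $\re g(z)\leq2+r|\im z|$. Such a function is affine. As $g$ is real and bounded above on $\R^n$, it is a constant, and this constant lies in $[0,2]$. The points $(\zeta_j-\xi_j')/\ell_j$ are bounded, so $\ell_j^{-1}\log|h_r(\zeta_j)|$ has a limit point in $[0,2]$. This contradicts the choice of $\zeta_j$.
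\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeros}]
    If (i) holds, then $L$ satisfies Weyl's lemma, and $Lg$ is smooth in every open set where $g$ vanishes. By Lemma~\ref{dual}, $\nu$ is smooth; in particular, (ii) holds. If (ii) holds, we apply \eqref{exp} with $h=h_r$ and $\sigma=\nu_r$. At a zero $\zeta\in\Gamma_A$ it gives $|\xi|^s\leq C|\xi|^{RA}$, and choosing $s>RA$ proves (iii). Finally, (iii) implies (i) by Lemma~\ref{auto}, Lemma~\ref{contour}(ii) and \eqref{split}.
\end{proof}

\section{Interior smoothing for convolution semigroups}\label{cal}

A function $u\in L_\infty(\R\times\R^n)$ is \emph{caloric} in an open set $\Omega$ if $\partial_tu=Lu$ in $\mathcal D'(\Omega)$. Since the values of $u$ outside $\Omega$ enter the equation and may depend roughly on $t$, we ask only for regularity in space. We say that $L$ has the \emph{interior smoothing property} if, for every $\Omega$, all spatial derivatives of every function which is caloric in $\Omega$ are locally bounded in $\Omega$.

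\begin{theorem}\label{caloric}
    A L\'evy operator has the interior smoothing property if, and only if, there is $r>0$ such that $\nu_r\in W_1^\infty$ and
    \begin{equation}\label{chw}
        \lim_{|\xi|\to\infty}\ \inf_{|\eta|\leq A\log|\xi|}\frac{\re h_r(\xi+i\eta)}{\log|\xi|}=\infty\quad\text{for every }A\geq1.
    \end{equation}
    In this case $\nu$ is smooth, and \eqref{chw} holds with $r=1$.
\end{theorem}

As $h_r-\psi$ is bounded on $\R^n$, the restriction of \eqref{chw} to $\eta=0$ is the Hartman--Wintner condition \eqref{hw}. Theorem~\ref{caloric} is thus the local counterpart of the result in \cite{knop}. We will see in Section~\ref{slow} that \eqref{chw} is strictly stronger than \eqref{hw}, even if $\nu$ is smooth.

\begin{proof}[Proof of Theorem~\ref{caloric}]
    \step1 Assume $\nu_r\in W_1^\infty$ and \eqref{chw}. Let $q_t$ be the sub-probability measure with $\hat q_t=e^{-th_r}$. Then $E(dt,dx):=\I_{(0,\infty)}(t)\,q_t(dx)\,dt$ is a fundamental solution of $\mathcal P:=\partial_t+h_r(D)$. It is smooth for $t>0$, by \eqref{chw} with $\eta=0$. Because of \eqref{chw} and Lemma~\ref{auto}, we can apply Lemma~\ref{contour}(i) to $e^{-th_r}$ and $h_re^{-th_r}$, with constants which do not depend on $t>0$. Since $q_t\to\delta_0$ as $t\to0$, we conclude that all spatial derivatives of $E$ and $\partial_tE$ are locally bounded on $\R^{1+n}\setminus\{0\}$.

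    Let $\varrho\in C_c^\infty(\R^{1+n})$ be equal to $1$ near $0$. Then $\mathcal P(\varrho E)=\delta_0-S$, where $S:=\mathcal P((1-\varrho)E)$ has compact support and bounded spatial derivatives of all orders. For $u\in L_\infty$ we get
    \begin{equation*}
        u=(\varrho E)*\mathcal Pu+S*u,
    \end{equation*}
    with convolution in $\R^{1+n}$. If $u$ is caloric in $\Omega$, then $\mathcal Pu$ agrees in $\Omega$ with the spatial convolution $\nu_r*u$, whose spatial derivatives are bounded. As $\varrho E$ is a finite measure whose support can be made arbitrarily small, the interior smoothing property follows.

    \step2 Assume now the interior smoothing property, and set $Z_r:=(-r,r)\times B(0,r)$ for $r\leq1$. By the closed graph theorem,
    \begin{equation}\label{cg}
        \|\partial_x^\alpha u\mid L_\infty(Z_{r/2})\|\leq C_{\alpha,r}\|u\mid L_\infty\|\quad\text{if $u$ is caloric in }Z_r.
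    \end{equation}
    We show first that $\nu$ is smooth. For $\re z=1$, the measure $U_z:=\int_0^\infty e^{-zt}\mu_t\,dt$ has total variation at most $1$, and $\hat U_z=1/(z+\psi)$. If $g\in C_c^\infty$ vanishes in $B(0,r)$, then $\I_{(-1,1)}(t)e^{zt}\,U_z*g(x)$ is caloric in $Z_r$. Thus $|\partial^\alpha U_z*g(0)|\leq C_{\alpha,r}\|g\mid L_\infty\|$, which implies that the $L_1$-norm of each derivative of $(1-\chi_{4r})U_z$ is bounded uniformly in $z$. From
    \begin{equation*}
        \frac{z^2}{z+\psi}=z-\psi+\frac1z\hat S_z,\qquad\hat S_z:=\psi^2-\frac{\psi^3}{z+\psi},
    \end{equation*}
    we obtain
    \begin{equation*}
        \nu_{4r}=z^2(1-\chi_{4r})U_z-z^{-1}(1-\chi_{4r})S_z.
    \end{equation*}
    Since $L$ maps $C^{j+2}(\R^n)$ boundedly into $C^j(\R^n)$, we have $|\langle S_z,g\rangle|\leq C\|g\mid C^6(\R^n)\|$ uniformly in $z$. Therefore,
    \begin{equation*}
        \|\phi_k(D)\nu_{4r}\mid L_1\|\leq C_{N,r}\left(|z|^22^{-3Nk}+|z|^{-1}2^{6k}\right),\quad N\in\N.
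    \end{equation*}
    The choice $|z|=2^{Nk}$ shows that $\nu_{4r}\in W_1^\infty$.

    \step3 Suppose that \eqref{chw} fails for $r=1$. Then there is $A$ such that $\re h_1(\zeta)\leq A\log|\xi|$ for points $\zeta\in\Gamma_A$ with arbitrarily large $|\xi|$. As $\re h_1(\xi)\geq0$, we may shrink $\eta$ and assume that also $\re h_1(\zeta)\geq0$. For $|t|<1$ define
    \begin{equation*}
        w(t,x):=\chi_4(x)e^{ix\cdot\zeta-th_1(\zeta)},\qquad v(t,\bullet):=\int_{-1}^t\mu_{t-s}*\nu_1*w(s,\bullet)\,ds,
    \end{equation*}
    and extend both functions by zero. In $Z_1$ we have $(\partial_t-L)w=-\nu_1*w$, so $w+v$ is caloric in $Z_1$. Moreover, $|w|\leq|\xi|^{5A}$ and, by the previous step, $|\partial_x^\alpha v|\leq C_\alpha|\xi|^{5A}$. Now \eqref{cg} yields $|\zeta^\alpha|=|\partial_x^\alpha w(0,0)|\leq C_\alpha|\xi|^{5A}$ for all $\alpha$, which is impossible for large $|\xi|$.
\end{proof}

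\section{Exponents of polynomial growth}\label{poly}

If $\psi$ grows like a power, however small, then the above criteria reduce to a condition on the L\'evy measure.

\begin{theorem}\label{power}
    Let $\gamma>0$.
    \begin{enumerate}
        \item If $|\psi(\xi)|\geq|\xi|^\gamma$ for large $|\xi|$, then $L$ satisfies Weyl's lemma if, and only if, $\nu$ is smooth.
        \item If $\re\psi(\xi)\geq|\xi|^\gamma$ for large $|\xi|$, then $L$ has the interior smoothing property if, and only if, $\nu$ is smooth.
    \end{enumerate}
\end{theorem}

The sufficiency part is close to the result of Picard \& Savona \cite{picard}; note that in (i) the lower bound may come from the imaginary part of $\psi$. For the necessity, we need that the measure $G$ from Lemma~\ref{green} has positive smoothness in $L_1$. For small $\gamma$ this cannot be read off from the decay of $\hat G$, so we pass through high convolution powers of a resolvent.

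\begin{lemma}\label{gain}
    If $|\psi(\xi)|\geq|\xi|^\gamma$ for large $|\xi|$, then $G\in B_{1,\infty}^\delta$ for some $\delta>0$.
\end{lemma}

\begin{proof}
    Let $V:=\int_0^\infty e^{-t}q_t\,dt$, where $\hat q_t=e^{-th_1}$. Then $\hat V=1/(1+h_1)$, and Lemma~\ref{green} gives
    \begin{equation*}
        G=V*(G+\nu_1*G+\delta_0-H).
    \end{equation*}
    It is therefore enough to consider $V$. On $\R^n$ we have $|1+h_1(\xi)|\geq c(1+|\xi|)^\gamma$, and each derivative of $h_1$ is $O(|\xi|^2)$ by \eqref{pw}. Hence the derivatives of $(1+h_1)^{-j}$ of order at most $n+1$ are $O(|\xi|^{2n+2-j\gamma})$. Fix $j\geq2$ so large that $V^{*j}$ has an integrable gradient. The Schwartz functions $f_k:=\phi_k(D)V^{*j}$ then satisfy $\|f_k\mid L_1\|\leq C2^{-k}$.

    Set $\mathcal A:=1+h_1(D)$. Since $-\mathcal A$ generates a contraction semigroup on $L_1$, the Kallman--Rota inequality $\|\mathcal Af\|^2\leq4\|f\|\cdot\|\mathcal A^2f\|$ holds in $L_1$, cf.\ \cite{kr}. Iterating it, we find
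    \begin{equation*}
        \|\phi_k(D)V\mid L_1\|=\|\mathcal A^{j-1}f_k\mid L_1\|\leq C_j\|f_k\mid L_1\|^{1/j}\cdot\|\mathcal A^jf_k\mid L_1\|^{1-1/j}.
    \end{equation*}
    As $\mathcal A^jf_k=\phi_k(D)\delta_0$ is bounded in $L_1$, the assertion follows with $\delta=1/j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{power}]
    \step1 Let $\nu$ be smooth. Fix $A$ and put $r:=\gamma/(8A)$. The L\'evy--Khintchine formula gives
    \begin{equation*}
        h_r(\zeta)-h_r(\xi)=h_r(i\eta)-\lambda_r+i\xi\cdot Q\eta-\int(1-e^{-iy\cdot\xi})(1-e^{y\cdot\eta})\chi_r(y)\,\nu(dy).
    \end{equation*}
    By \eqref{pw} and the Cauchy--Schwarz inequality, the right-hand side is bounded by $C(\beta^2+\beta\sqrt{\re\psi(\xi)})$, where $\beta:=(1+|\eta|)e^{r|\eta|}$ is $O(|\xi|^{\gamma/4})$ on $\Gamma_A$. The difference $h_1-h_r$ is the Fourier transform of a test function, and $h_r-\psi$ is bounded on $\R^n$. Thus,
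    \begin{equation*}
        h_1(\zeta)=\psi(\xi)+O\left(|\xi|^{\gamma/2}+|\xi|^{\gamma/4}\sqrt{\re\psi(\xi)}\right),\quad\zeta\in\Gamma_A.
    \end{equation*}
    The error is $o(|\psi(\xi)|)$ in case (i) and $o(\re\psi(\xi))$ in case (ii). Theorem~\ref{zeros} and Theorem~\ref{caloric} now give the sufficiency.

    \step2 The necessity in (ii) is part of Theorem~\ref{caloric}. For (i), assume that $L$ satisfies Weyl's lemma, and take $\delta$ from Lemma~\ref{gain}. We claim that, for $s\geq0$,
    \begin{equation*}
        \nu_r\in B_{1,\infty}^s\text{ for all }r>0\implies\nu_r\in B_{1,\infty}^{s+\delta}\text{ for all }r>0.
    \end{equation*}
    The left-hand side holds for $s=0$, so the claim implies that $\nu$ is smooth.

    Let $r\leq1$ and let $g\in L_\infty$ vanish in $B(0,r)$. Pick $\varrho\in C_c^\infty(B(0,r))$ with $\varrho=1$ on $B:=B(0,3r/4)$. For small $\eps>0$ we have $f:=\varrho Lg=\varrho\cdot(\nu_\eps*g)$. By \eqref{conv}, the bounded function $f$ belongs to $B_{\infty,\infty}^s$, and the bounded function $w:=G*f$ belongs to $B_{\infty,\infty}^{s+\delta}$. Lemma~\ref{green} shows that $g+w$ is harmonic in $B$, and so $w$ is smooth in $B$. Choose $\tilde\varrho\in C_c^\infty(B)$ with $\tilde\varrho=1$ on $B(0,2r/3)$. For small $\eps$,
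    \begin{equation*}
        \chi_{r/2}Lg=-\chi_{r/2}Lw=-\chi_{r/2}L(\tilde\varrho w)-\chi_{r/2}\cdot\big(\nu_\eps*((1-\tilde\varrho)w)\big).
    \end{equation*}
    The first term is a test function and the second one is in $B_{\infty,\infty}^{s+\delta}$. By Lemma~\ref{dual}, $\nu_{4r}\in B_{1,\infty}^{s+\delta}$. Since $\nu_{r'}=(1-\chi_{r'})\nu_{4r}$ for $r'\geq8r$, the claim follows.
\end{proof}

\begin{example}
    Let $\nu(B)=\int_{\mathds S^{n-1}}\int_0^\infty\I_B(t\theta)\,t^{-1-\gamma}\,dt\,m(d\theta)$ with $\gamma\in(0,2)$, where the finite measure $m$ is not concentrated on a hyperplane. Then $\re\psi(\xi)\geq c|\xi|^\gamma$. For any $b$ and $Q$, Weyl's lemma and the interior smoothing property are therefore both equivalent to $m$ having a $C^\infty$-density on the sphere.
\end{example}

\section{Exponents of slow growth}\label{slow}

For operators of small order, the growth of $\psi$ can be replaced by a polynomial bound on one derivative of $\nu$ near the origin. Related sufficient conditions for Weyl's lemma are in \cite{fj,gk}.

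\begin{proposition}\label{small}
    Let $\psi(\xi)=\int(1-e^{-iy\cdot\xi})\,\nu(dy)$, where $\nu$ is smooth and
    \begin{equation*}
        \int_{|y|<1}|y|^\beta\,\nu(dy)<\infty,\qquad\|\nabla\nu_r\mid L_1\|\leq Cr^{-M},\quad r\leq1,
    \end{equation*}
    for some $\beta\in(0,1)$ and $M\geq1$. Then, for every $A$,
    \begin{equation}\label{flat}
        h_1(\zeta)-\psi(\xi)\to0\quad\text{as }|\xi|\to\infty,\ \zeta\in\Gamma_A.
    \end{equation}
    Consequently, $L$ satisfies Weyl's lemma, and it has the interior smoothing property if, and only if, \eqref{hw} holds.
\end{proposition}

\begin{proof}
    Put $r:=|\xi|^{-1/(2M)}$ and $\eps:=1/(4A)$, and write
    \begin{equation*}
        h_1=h_r-\widehat{(\nu_r-\nu_\eps)}-\widehat{(\nu_\eps-\nu_1)}.
    \end{equation*}
    The last term tends to $0$ on $\Gamma_A$. For large $|\xi|$, the function $\nu_r-\nu_\eps$ is supported in $B(0,\eps)$, and one integration by parts bounds the middle term by $C|\xi|^{-1}r^{-M}e^{\eps|\eta|}\leq C|\xi|^{-1/4}$. Finally,
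    \begin{equation*}
        |h_r(\zeta)-h_r(\xi)|\leq|\eta|e^{r|\eta|}\int_{|y|<r}|y|\,\nu(dy)\leq Cr^{1-\beta}\log|\xi|\to0.
    \end{equation*}
    Hence $h_1(\zeta)-h_1(\xi)\to0$, and \eqref{flat} follows from $\hat\nu_1(\xi)\to0$. By the Riemann--Lebesgue lemma, $\liminf_{|\xi|\to\infty}\re\psi(\xi)\geq\sup_{t>0}\lambda_t>0$. It remains to apply Theorem~\ref{zeros} and Theorem~\ref{caloric}.
\end{proof}

\begin{example}
    The Gamma semigroup has $\psi(\xi)=\log(1+i\xi)$ and $\nu(dy)=y^{-1}e^{-y}\I_{(0,\infty)}(y)\,dy$. Its generator satisfies Weyl's lemma, but it does not have the interior smoothing property.
\end{example}

Our last result shows that the growth assumption in Theorem~\ref{power}(i) is optimal for both implications.

\begin{theorem}\label{sharp}
    Let $\omega:[1,\infty)\to[1,\infty)$ be increasing with $\log\omega(t)/\log t\to0$ as $t\to\infty$. In every dimension there are symmetric pure-jump L\'evy operators $L^+$ and $L^-$ whose exponents satisfy $\psi^\pm(\xi)\geq\omega(|\xi|)$ for $|\xi|\geq1$ and which have the following properties.
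    \begin{enumerate}
        \item The L\'evy measure of $L^+$ is smooth, but for every $s\in(0,1)$ there is a function which is harmonic in $B(0,1/2)$ and does not belong to $C^s(B(0,1/4))$.
        \item $L^-$ satisfies Weyl's lemma, but there is no ball outside of which its L\'evy measure has a $C^\infty$-density.
    \end{enumerate}
\end{theorem}

For $\omega(t)=(1+\log t)^2$ both exponents satisfy \eqref{hw}. Harmonic functions are caloric, so \eqref{chw} fails for $L^+$; by Theorem~\ref{caloric}, $L^-$ does not have the interior smoothing property either. The construction uses a small kernel $\kappa$, smooth away from $0$, such that $1+\hat\kappa$ nearly vanishes at points with $|\eta|=o(\log|\xi|)$. We multiply a well-behaved symbol by $1+\hat\kappa$ to get $L^+$, and we divide it by $1+\hat\kappa$ to get $L^-$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
    \step1 Fix a radial probability density $\theta\in C_c^\infty(B(0,1/2))$ and set
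    \begin{equation*}
        \nu^0(dy):=\sum_{k=0}^\infty a_k2^{kn}\theta(2^ky)\,dy,\qquad\psi^0(\xi):=\sum_{k=0}^\infty a_k\left(1-\hat\theta(2^{-k}\xi)\right),
    \end{equation*}
    where $a_k:=\omega(2^{k+1})/\inf_{|\xi|\geq1}(1-\hat\theta(\xi))$. The term with $2^k\leq|\xi|<2^{k+1}$ shows that $\psi^0(\xi)\geq\omega(|\xi|)$. Since $a_k=O(2^{\eps k})$ for all $\eps>0$, the assumptions of Proposition~\ref{small} hold with $M=2$ and every $\beta\in(0,1)$, and here $h_1=\psi^0$. Put $\mathcal B:=1+\psi^0(D)$. By \eqref{flat} and Lemma~\ref{contour}(ii), $\mathcal B$ preserves singular supports. Moreover,
    \begin{equation}\label{hoelder}
        \|\mathcal Bf\mid L_\infty\|\leq C_\beta\|f\mid C^\beta(\R^n)\|\quad\text{for every }\beta\in(0,1).
    \end{equation}

    \step2 Let $\eps>0$; it will be fixed in the next step. For numbers $R_j\geq e^{j^2}$, $j\in\N$, set $\delta_j:=R_j^{-1/j^2}$ and
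    \begin{equation*}
        \kappa_j(y):=-2\delta_jj^n\theta(jy)\cos(R_jy_1),\qquad\hat\kappa_j(\zeta)=-\delta_j\hat\theta\Big(\frac{\zeta-R_je_1}{j}\Big)-\delta_j\hat\theta\Big(\frac{\zeta+R_je_1}{j}\Big).
    \end{equation*}
    The function $t\mapsto\hat\theta(ite_1)$ equals $1$ at $t=0$ and is at least $ce^{ct}$ for $t\geq0$. Hence there is $t_j>0$ with
    \begin{equation}\label{tj}
        \delta_j\hat\theta(it_je_1/j)=1\quad\text{and}\quad t_j\leq C_0j^{-1}\log R_j,
    \end{equation}
    where $C_0\geq1$ depends only on $\theta$. Put $\zeta_j:=(R_j+it_j)e_1$. We choose $R_1,R_2,\ldots$ successively so large that
    \begin{enumerate}
        \item[(a)] $\|\kappa_j\mid L_1\|\leq2^{-j-1}$ and $\|\mathcal B\kappa_j\mid L_\infty\|\leq\eps2^{-j}$,
        \item[(b)] $\big|1+\sum_{l\leq j}\hat\kappa_l(\zeta_j)\big|\leq R_j^{-3}$,
        \item[(c)] $|\hat\kappa_j(\zeta_l)|\leq2^{-j}R_l^{-3}$ for $l<j$.
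    \end{enumerate}
    This is possible. For (a) we use \eqref{hoelder} with $\beta=1/(2j^2)$, noting that $\|\kappa_j\mid C^\beta(\R^n)\|\leq C_j\delta_jR_j^\beta\to0$ as $R_j\to\infty$. In (b), the first term of $\hat\kappa_j(\zeta_j)$ equals $-1$ by \eqref{tj}. The remaining terms are bounded by Fourier transforms of test functions which do not depend on $R_j$, evaluated at the points $\zeta_j$ or $\zeta_j+R_je_1$ of $\Gamma_{C_0}$. For (c) we use $|\hat\kappa_j(\zeta_l)|\leq2\delta_je^{t_l}$.

    The function $\kappa:=\sum_j\kappa_j$ is real, even and supported in $B(0,1/2)$, with $\|\kappa\mid L_1\|\leq1/2$. It is smooth away from $0$, where the sum is locally finite. The function $v:=\mathcal B\kappa$ is real, even, supported in $B(0,1)$ and smooth away from $0$, and $|v|\leq\eps$. By (b), (c), \eqref{tj} and \eqref{flat},
    \begin{equation}\label{near}
        |1+\hat\kappa(\zeta_j)|\leq2R_j^{-3},\qquad e^{t_j}=R_j^{o(1)},\qquad\tfrac12\leq|1+\psi^0(\zeta_j)|\leq R_j
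    \end{equation}
    for large $j$.

    \step3 On $\R^n$ define $h^\pm:=(1+\psi^0)(1+\hat\kappa)^{\pm1}$. Then $h^\pm=1+\psi^0+\hat v^\pm$ with
    \begin{equation*}
        v^+:=v,\qquad v^-:=-\sum_{m=0}^\infty(-\kappa)^{*m}*v.
    \end{equation*}
    The $m$th term of the series is bounded by $\eps2^{-m}$ and is supported in $B(0,1+m/2)$. Thus $|v^\pm(y)|\leq8\eps\cdot4^{-|y|}$. Let $\sigma\in W_1^\infty$ be the probability density proportional to $(1+|y|^2)^{-n}$, and fix $\eps$ so small that $8\eps\cdot4^{-|y|}\leq\sigma(y)/2$ for all $y$. Then $c^\pm:=h^\pm(0)\geq1/2$, and so $c^\pm\sigma-v^\pm\geq0$. Consequently,
    \begin{equation*}
        \psi^\pm(\xi):=h^\pm(\xi)-c^\pm\hat\sigma(\xi)=\psi^0(\xi)+\int\big(1-\cos(y\cdot\xi)\big)\big(c^\pm\sigma(y)-v^\pm(y)\big)\,dy
    \end{equation*}
    are symmetric pure-jump characteristic exponents with $\psi^\pm\geq\psi^0$. Let $L^\pm:=-\psi^\pm(D)$.

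    \step4 The L\'evy measure $\nu^0+(c^+\sigma-v)\,dy$ of $L^+$ is smooth. The function $h^+$ is the Fourier transform of a compactly supported distribution, and $|h^+(\zeta_j)|\leq2R_j^{-2}$ by \eqref{near}. If the second assertion in (i) were false for some $s\in(0,1)$, then \eqref{exp} at $\zeta_j$ would give $R_j^s\leq CR_j^{o(1)}$, which is absurd. This proves (i).

    \step5 For $u\in L_\infty$ we have
    \begin{equation*}
        L^-u+\kappa*L^-u=-\mathcal Bu+c^-(\sigma+\kappa*\sigma)*u.
    \end{equation*}
    The last term is smooth, and $\kappa$ has compact support and is smooth away from $0$. Hence $\sing u=\sing\mathcal Bu\subseteq\sing L^-u$, i.e.\ $L^-$ satisfies Weyl's lemma.

    Denote now by $\nu_r$ and $h_r$ the truncations associated with $\psi^-$, and suppose that $\nu_r$ has a $C^\infty$-density for some $r$. We have
    \begin{equation*}
        (1+\hat\kappa)h_r-(1+\psi^0)=(1+\hat\kappa)(\hat\nu_r-c^-\hat\sigma).
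    \end{equation*}
    The left-hand side is the Fourier transform of a compactly supported distribution, and the right-hand side shows that this distribution is a smooth function. So the left-hand side tends to $0$ along $(\zeta_j)_j$. On the other hand, $|(1+\hat\kappa(\zeta_j))h_r(\zeta_j)|\leq R_j^{-1+o(1)}$ by \eqref{pw} and \eqref{near}, whereas $|1+\psi^0(\zeta_j)|\geq1/2$. This contradiction proves (ii).
\end{proof}

\end{document}
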